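# Existence and Non-Existence of Static Spherically Symmetric Wormholes without Exotic Matter in Covariant Teleparallel $F(T)$ Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which teleparallel $F(T)$ theories with $F(0)=0$ and $F_T>0$ admit a static, spherically symmetric traversable wormhole whose matter obeys the radial null energy condition everywhere. We use the standard real coframe/spin-connection pair, continued through the throat to a second end. Such a wormhole exists if and only if $F_{TT}(T)>0$ for some $T<0$, or $F_T(T)>F_T(0)$ for some $T>0$. When the criterion fails, a barrier argument excludes these wormholes without any fall-off assumption. When it holds, we construct smooth, geodesically complete solutions with positive density and two asymptotically flat ends of positive mass. In particular, every theory with $F_T>0$ and $F_{TT}>0$ has wormholes obeying the full weak energy condition. Their source must be anisotropic and under radial tension somewhere. Polytropes support no wormhole in any of these theories. Isotropic Chaplygin fluids support none if $F_T+2TF_{TT}>0$ for $T>0$.

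## I. Introduction

In General Relativity, a static traversable wormhole requires matter that violates the null energy condition (NEC) [1]. Topological censorship is the global form of this statement [2]. Teleparallel $F(T)$ gravity adds nonlinear torsion terms to Einstein's equations [3,4], so one may ask whether torsion can take the place of the exotic matter.

Böhmer, Harko and Lobo studied this question with the frame used here [5]. Their solutions that obey the weak energy condition (WEC) at all radii have $T\equiv0$ and $F_T<0$, so the effective gravitational coupling is negative. Their other non-exotic examples obey it near the throat. Later work gives further examples and throat conditions [6–8]. Recent results on non-exotic wormholes include a classification of shape functions in a linear matter-coupled teleparallel model [9] and a construction in $f(Q)$ gravity [10]. We know of no result that decides the global problem for a general function $F$.

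Our starting point is Landry's reconstruction study of Chaplygin and polytropic fluids [11]. It proposes the Chaplygin sector as a source of wormhole-like branches, suggests that torsion can carry all of the NEC violation, and adopts $F_T>0$, $F_{TT}>0$ as viability conditions. It presents these branches as candidates and leaves their global existence open.

We obtain the following results.

- We characterize all functions $F$ that can be reconstructed from a two-ended wormhole obeying the radial NEC.
- We construct asymptotically flat wormholes obeying the WEC in every theory satisfying the viability conditions of [11].
- We exclude polytropic and isotropic Chaplygin wormholes in those theories, and in much larger classes.

Section II gives the field equations and states the theorems. Sections III and IV prove that the criterion is necessary and sufficient. Section V treats the fluid sectors and classifies common models.

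## II. Teleparallel Field Equations and Wormhole Geometry

### A. The Static CSC Pair

Let $F$ be smooth on an open interval $I\ni0$, with

$$F(0)=0,\qquad F_T(0)=1,\qquad F_T>0\ \text{ on } I. \tag{1}$$

The value of $F_T(0)$ only normalizes the coupling $\kappa$. Solutions are required to have $T\in I$.

We use the coframe/spin-connection (CSC) pair of [11,12], with proper radial distance $l$, so that $(A_1,A_2,A_3)=(N,1,R)$:

$$ds^2=-N(l)^2dt^2+dl^2+R(l)^2d\Omega^2,\qquad \omega_{233}=\omega_{244}=\frac{\delta}{R},\qquad \omega_{344}=-\frac{\cot\theta}{R}.$$

Continuity of the connection requires the sign $\delta=\pm1$ to be the same on both sides of a throat. Reversing $l$ if necessary, we take $\delta=-1$. An equivalent description is the proper coframe $h^0=N\,dt$, $h^i=n^i dl+R\,dn^i$, where $n^i$ is the unit position vector on $S^2$. It is regular on all of $\mathbb R\times S^2$.

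A prime denotes $d/dl$. Define

$$x=R',\qquad u=\frac{N'}{N},\qquad w=\frac{x-1}{R}.$$

In the sign convention of [11,12], the torsion scalar is $T=-2w(w+2u)$. The theorems are stated in this convention. In the proofs we use

$$\tau=-T=2w(w+2u),\qquad f(\tau)=-F(-\tau),\qquad \varphi=f_\tau=F_T,\qquad \psi=\ln\varphi, \tag{2}$$

with $\tau\in J=-I$. The pair $(\tau,f)$ is the convention of [5]. Note that $f_{\tau\tau}=-F_{TT}$.

### B. Reduced Field Equations and Conservation Law

The antisymmetric field equations hold identically for this pair. For the source $\mathrm{diag}(-\rho,p_r,p_t,p_t)$, the symmetric equations are (cf. [5,12])

$$
\begin{aligned}
\kappa\rho&=\tfrac12(f-\tau\varphi)+\varphi\,\frac{1-x^2-2Rx'}{R^2}-2w\varphi',\\
\kappa p_r&=\tfrac12(\tau\varphi-f)+\varphi\left(\frac{2xu}{R}-\frac{1-x^2}{R^2}\right),\\
\kappa p_t&=\tfrac12(\tau\varphi-f)+\varphi\left(u'+u^2+\frac{x'+xu}{R}\right)+(w+u)\varphi'.
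\end{aligned}\tag{3}
$$

They follow by varying the reduced Lagrangian $A_1A_2A_3^2f(\tau)$ before setting $A_2=1$. For $F=T$ they are Einstein's equations.

The radial equation agrees with [11]. The other two differ from those printed there, where the tangential equation has the opposite overall sign and the density equation has $A_1'/A_1$ in place of $A_2'/A_2$.

Equations (3) imply

$$p_r'=-u(\rho+p_r)+\frac{2x}{R}(p_t-p_r). \tag{4}$$

Set

$$\mu=\tfrac{\kappa}{2}(\rho+p_r),\qquad \nu=\kappa(\rho+p_t),\qquad y=\varphi(1-x),\qquad Q=\varphi u.$$

Adding the equations (3) in pairs gives

$$R\mu=y'+xQ, \tag{5}$$

$$\nu=\mu+Q'+uQ+\varphi\,\frac{1-x^2}{R^2}. \tag{6}$$

Where $x<1$, Eq. (2) can be solved for $u$:

$$u=\frac{1-x}{2R}-\frac{R\tau}{4(1-x)}. \tag{7}$$

Equation (5) then becomes

$$\frac{R\mu}{y}=\big[\psi(\tau)+\ln(1-x)\big]'+x\left[\frac1{2R}-\frac{R\tau}{4(1-x)^2}\right]. \tag{8}$$

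### C. Wormholes and Main Results

**Definition.** A *wormhole* is a solution of (3) on $l\in\mathbb R$, with $N,R>0$ of class $C^1$ and piecewise $C^2$, such that:

1. $R\to\infty$ as $l\to\pm\infty$, and $lR'\ge0$ for large $|l|$;
2. $\int N\,dl$ diverges at both ends.

Condition 2 says that radial null geodesics are complete. Any number of throats is allowed, as are jumps in the density. The definition includes flat, anti-de Sitter and conical ends.

A wormhole is *asymptotically flat* if, as $l\to\pm\infty$,

$$x=\pm1+O(R^{-1}),\qquad x',\,u=O(R^{-2}),\qquad u'=O(R^{-3}).$$

Two of our statements use the additional condition

$$F_T+2TF_{TT}>0\quad\text{for all } T>0 \text{ in } I. \tag{N}$$

In flat cosmology, where $T=6H^2$, it says that the density increases with $H^2$ at a nonzero rate. It holds whenever $F_{TT}\ge0$.

**Theorem 1.** *For $F$ satisfying (1), the following are equivalent.*

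*(a) There is a wormhole with $\rho+p_r\ge0$ everywhere.*

*(b) There is a smooth, geodesically complete, asymptotically flat wormhole with positive ADM mass at both ends, and with $\rho>0$ and $\rho+p_r>0$ everywhere.*

*(c) $F_{TT}(T)>0$ for some $T<0$ in $I$, or $F_T(T)>1$ for some $T>0$ in $I$.*

*Suppose that the first alternative in (c) holds, or that the second holds together with (N). Then the solution in (b) can be chosen with $\rho+p_t>0$, so that it obeys the WEC strictly.*

**Theorem 2.** *Let $F$ satisfy (1).*

*(i) No wormhole has $\rho\ge0$ and $p_r\ge0$ everywhere. This excludes vacuum and all polytropes $p_r=K\rho^\Gamma$ with $K\ge0$, whatever $p_t$ is.*

*(ii) No asymptotically flat wormhole has an isotropic source obeying the WEC.*

*(iii) If (N) holds, no wormhole is filled with an isotropic fluid $p=B\rho-A\rho^{-\alpha}$, where $\rho>0$, $A>0$ and $\alpha,B\ge0$.*

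## III. Global Obstruction to Non-Exotic Wormholes

The implication (b)$\Rightarrow$(a) is immediate. To prove (a)$\Rightarrow$(c), assume throughout this section that (c) fails. Then $\varphi$ is nondecreasing for $\tau\ge0$ and is at most $1$ for $\tau\le0$. Equivalently,

$$\varphi(\tau)\le\varphi(\sigma)\quad\text{whenever }\ \tau\le\sigma,\ \ \sigma\ge0,\ \ \tau,\sigma\in J. \tag{9}$$

### A. The Barrier Function

**Lemma 1.** *There are functions $\sigma(R)\ge0$ and $Y(R)\ge1$ on $(0,\infty)$, with $\sigma$ nonincreasing, $Y$ locally Lipschitz and $Y(\infty)=1$, such that*

$$\frac{d\ln Y}{dR}=\frac{R\sigma}{4}-\frac1{2R}\quad\text{almost everywhere}, \tag{10}$$

*and, for all $\tau\in J$ and $R>0$,*

$$\varphi(\tau)>Y(R)\Rightarrow\tau>\sigma(R),\qquad \varphi(\tau)<Y(R)\Rightarrow\tau<\sigma(R). \tag{11}$$

*Proof.* Formally, we solve (10) with $Y=\varphi(\sigma)$. Since $\varphi_\tau$ may vanish, we regularize.

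Choose a smooth $h$ on $J$ with $h(0)=0$, $h_\tau>0$ and $h\to\infty$ at $\sup J$. Put $\psi_n=\psi+h/n$, which has positive derivative for $\tau\ge0$. Solve

$$\frac{d}{dR}\psi_n(\sigma_n)=\frac{R\sigma_n}{4}-\frac1{2R},\qquad \sigma_n(n)=0,$$

towards decreasing $R$.

While $\sigma_n<2/R^2$, the solution grows as $R$ decreases. It cannot reach $2/R^2$. At a first contact, $2/R^2-\sigma_n$ would have derivative $-4/R^3<0$, although it is zero there and positive for larger $R$.

Hence $L_n=\psi_n(\sigma_n)$ satisfies $-1/(2R)\le dL_n/dR\le0$. This also keeps $\sigma_n$ from reaching $\sup J$, so the solution exists on $(0,n]$. Whenever $2/R^2\in J$, we have $0\le L_n\le\psi_1(2/R^2)$.

By the theorems of Helly and Arzelà–Ascoli, a subsequence has $\sigma_n\to\sigma$ pointwise and $L_n\to\ln Y$ locally uniformly. The bounds give $Y\ge1$ and $Y(\infty)=1$. Dominated convergence in the integrated equation gives (10).

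If $\sigma(R)<\sup J$, then $Y(R)=\varphi(\sigma(R))$, and (11) follows from (9). If $\sigma(R)=\sup J$, then $Y(R)\ge\sup_J\varphi$ and every $\tau\in J$ is below $\sigma(R)$, so (11) holds again. ∎

### B. Proof of Necessity

Suppose that a wormhole has $\mu\ge0$. Define the locally Lipschitz function

$$\eta(l)=\frac{y}{Y(R)}=\frac{\varphi\,(1-x)}{Y(R)}.$$

Where $\eta>0$, Eqs. (8) and (10) give, almost everywhere,

$$(\ln\eta)'=\frac{R\mu}{y}+\frac R4\Delta,\qquad \Delta=x\left[\frac{\tau}{(1-x)^2}-\sigma(R)\right]. \tag{12}$$

The chain rule is valid here: $l\mapsto R$ is a local diffeomorphism where $x\ne0$, and $Y(R(l))$ has zero derivative where $x=0$.

*Step 1: $\Delta>0$ unless $x$ lies in the closed interval with endpoints $0$ and $1-\eta$.*

If $x>\max(0,1-\eta)$, then $\varphi>Y$, so $\tau>\sigma\ge0$. Since $0<1-x<1$, the bracket in (12) is positive.

If $x<\min(0,1-\eta)$, then $\varphi<Y$, so $\tau<\sigma$. Since $1-x>1$ and $\sigma\ge0$, the bracket is negative.

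*Step 2: the level $\eta=1$ is a barrier.*

By Step 1, $\Delta<0$ requires $|x|\le|\eta-1|$. On a compact interval where $1/2\le\eta\le2$, the bracket in (12) is bounded, so

$$\eta'\ge-C|\eta-1|.$$

By Gronwall's inequality, $\eta>1$ at one point implies $\eta>1$ at all larger $l$. Likewise, $\eta<1$ at one point implies $\eta<1$ at all smaller $l$.

One of these cases must occur. Indeed, $x\neq0$ on some interval, and $\eta\equiv1$ there would contradict (12) and Step 1.

*Step 3: $\eta>1$ is incompatible with the right end.*

For large $l$ we would have $0\le x<1$ and $\eta>1$, hence $\Delta\ge0$. Thus $\eta$ is nondecreasing there, and $\varphi\ge y\ge\eta\ge\eta_1$ for a constant $\eta_1>1$. By (9) and continuity of $\varphi$, we get $\tau\ge c>0$. Equation (7) gives

$$u\le\frac1{2R}-\frac{cR}{4}\longrightarrow-\infty.$$

So $N$ is integrable at $+\infty$, a contradiction.

*Step 4: $\eta<1$ is incompatible with the left end.*

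For large $-l$ we would have $x\le0$ and $0<\eta<1$, hence again $\Delta\ge0$. So $\eta\le\eta_1<1$ near $-\infty$. Since $\varphi\le y=\eta Y$ and $Y\to1$, the function $\varphi$ stays below a constant smaller than $1$. Therefore $\tau\le-c<0$, and

$$u\ge\frac{1-x}{2R}+\frac{cR}{4(1-x)}\ge\sqrt{c/2}.$$

So $N$ is integrable at $-\infty$, a contradiction. This proves (a)$\Rightarrow$(c). ∎

**Remark.** The obstruction cannot be detected at the throat. Suppose that $\varphi_\tau(2/r_0^2)>0$, and prescribe at one point

$$R=r_0,\qquad x=u=0,\qquad x'=a>0,\qquad u'=-\frac1{2r_0^2}.$$

Then $r_0\mu=\varphi_\tau(2r_0^{-3}-4ar_0^{-2})-a\varphi$, which is positive for small $a$. Also $\nu=\mu+\varphi/(2r_0^2)>0$ and $\kappa\rho=2\mu+f/2>0$. This flaring throat obeys the WEC. Under (9), it has no extension to a wormhole obeying the NEC.

## IV. Construction of Asymptotically Flat Solutions

Any smooth pair of functions $R(l)>0$, $\tau(l)\in J$ with $R'<1$ defines a solution: Eq. (7) gives $N$, and (3) gives the source. We call such a pair *strict* if $\mu,\nu,\rho>0$. This is an open condition on $(R,R',R'',\tau,\tau')$. We fix a unit of length throughout this section.

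### A. The Asymptotic Ends

For $M>0$, put $z=M/(R+M)$ and consider

$$x=\pm(1-z),\qquad u=\pm\frac zR. \tag{13}$$

The upper sign gives a right end and the lower sign a left end. Up to a rescaling of $t$, both have the metric

$$ds^2=-e^{-2M/R}dt^2+(1+M/R)^2dR^2+R^2d\Omega^2,$$

which is asymptotically flat with ADM mass $M$. Their torsion scalars are

$$\tau=-\frac{2z^2}{R^2}\ \ \text{(right)},\qquad \tau=\frac{2(4-z^2)}{R^2}\ \ \text{(left)}. \tag{14}$$

**Lemma 2.** *There is an $R_0$, depending only on $F$, such that both ends are strict on $R\ge R_0$ for every $M\ge R_0$.*

*Proof.* We have $R\,dz/dR=-z(1-z)$. Uniformly in $M$, Eq. (14) gives

$$\varphi=1+O(R^{-2}),\qquad \varphi'=(1-z)\,O(R^{-3}),\qquad f-\tau\varphi=O(R^{-4}).$$

Substitution in (3) yields

$$
\begin{aligned}
R^2\mu&=(1-z)\big[z^2+O(R^{-2})\big],\\
R^2\nu&=z^2(4-2z)+O(R^{-2}),\\
R^2\kappa\rho&=z^2(3-2z)+O(R^{-2}).
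\end{aligned}
$$

Since $Rz\ge R_0/2$, all three are positive when $R_0$ is large. ∎

### B. Slowly Varying and Oscillating Interiors

On the strip $(R,\tau)\in(0,\infty)\times J$, define

$$U=\frac1{2R}-\frac{R\tau}{4},\qquad \omega=\psi_\tau\,d\tau+U\,dR,\qquad D=\left\{f-\tau\varphi+\frac{2\varphi}{R^2}>0\right\}.$$

Define also the open set

$$S=\{\tau\in J:\ \psi_\tau<0<1+2\tau\psi_\tau\}.$$

Let $\gamma=(\bar R,\bar\tau):[s_-,s_+]\to D$ be a smooth path, and let a dot denote $d/ds$. We call $\gamma$ *admissible* if $\omega(\dot\gamma)>0$ at both endpoints and at every $s$ with $\bar\tau(s)\notin S$.

The form $\omega$ measures the radial null energy of a slowly traversed path. Where $\bar\tau\in S$, a small oscillation compensates for any deficit. Using the mean quadratic effect of an oscillation in this way is the idea behind Nash's corrugations [13].

**Lemma 3.** *Let $\gamma$ be admissible. For all small $\varepsilon>0$, there is a strict pair on $s_-\le\varepsilon^2l\le s_+$ that equals $\gamma(\varepsilon^2l)$ for $s=\varepsilon^2 l$ in fixed neighbourhoods of $s_\pm$.*

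*Proof.* Let $a(s)$ be smooth, with compact support in $\{s_-<s<s_+:\bar\tau(s)\in S\}$. Put $s=\varepsilon^2l$, $\vartheta=l$ and

$$R=\bar R+\varepsilon a\cos\vartheta,\qquad \tau=\bar\tau+\varepsilon\tau_1(s,\vartheta)+\varepsilon^2\tau_2(s,\vartheta),$$

with $\tau_1,\tau_2$ periodic in $\vartheta$. Below, $U$ and the derivatives of $\psi$ and $U$ are evaluated on $\gamma$. All remainders are uniform in $(s,\vartheta)$.

We have $x=-\varepsilon a\sin\vartheta+\varepsilon^2\dot{\bar R}+O(\varepsilon^3)$. The last bracket in (8) equals $U+\varepsilon V+O(\varepsilon^2)$, where

$$V=U_R\,a\cos\vartheta-\tfrac14\bar R\tau_1+\tfrac12\bar R\bar\tau a\sin\vartheta.$$

Thus (8) becomes

$$\frac{R\mu}{y}=\varepsilon\big[\partial_\vartheta(\psi_\tau\tau_1+a\sin\vartheta)-aU\sin\vartheta\big]+\varepsilon^2\big[\omega(\dot\gamma)+\psi_\tau\partial_\vartheta\tau_2+G\big]+O(\varepsilon^3),$$

with

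$$G=\tfrac12\partial_\vartheta\big(\psi_{\tau\tau}\tau_1^2-a^2\sin^2\vartheta\big)-aV\sin\vartheta.$$

The first-order term vanishes if

$$\tau_1=-\frac{a(\sin\vartheta+U\cos\vartheta)}{\psi_\tau}.$$

With this choice, the average of $G$ over $\vartheta$ is

$$\langle G\rangle=-\frac{a^2\bar R}{8\psi_\tau}-\frac{a^2\bar R\bar\tau}{4}=\frac{a^2\bar R\,(1+2\bar\tau\psi_\tau)}{8|\psi_\tau|}.$$

Let $\tau_2$ be the periodic solution of $\psi_\tau\partial_\vartheta\tau_2=\langle G\rangle-G$ with zero mean. Both $\tau_1$ and $\tau_2$ extend smoothly by zero outside the support of $a$. We obtain

$$\frac{R\mu}{y}=\varepsilon^2\big[\omega(\dot\gamma)+\langle G\rangle\big]+O(\varepsilon^3). \tag{15}$$

The set where $\omega(\dot\gamma)\le0$ is a compact subset of the region allowed for the support of $a$. Choose $a$ large enough on this set that the bracket in (15) is positive on all of $[s_-,s_+]$. Then $\mu>0$ for small $\varepsilon$.

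Finally, $x,x',\tau',u'=O(\varepsilon)$ and $u=U+O(\varepsilon)$. Hence

$$\nu=\varphi\,(U^2+\bar R^{-2})+O(\varepsilon),\qquad 2\kappa\rho=f-\bar\tau\varphi+2\varphi\bar R^{-2}+O(\varepsilon).$$

Both are positive for small $\varepsilon$, the second because $\gamma$ lies in $D$. ∎

**Attaching the ends.** We say that $\gamma$ has a *right exit* if, near $s_+$,

$$\dot{\bar R}=\bar R>R_0,\qquad \bar\tau=-2/\bar R^2.$$

It has a *left entry* if, near $s_-$,

$$-\dot{\bar R}=\bar R>R_0,\qquad \bar\tau=6/\bar R^2.$$

In either case, take the corresponding end (13) with $M=\varepsilon^{-2}$. It satisfies $dR/ds=\pm Rz$ with $z=(1+\varepsilon^2R)^{-1}$. Position it so that its radius agrees with $\bar R$ at the endpoint. By (14), it then differs from $\gamma$ near that endpoint by $O(\varepsilon^2)$, together with all $s$-derivatives.

Interpolate between the two with a fixed cutoff in $s$. This changes $\mu$ by $O(\varepsilon^4)$, and $\nu,\rho$ by $O(\varepsilon^2)$. By (15) and Lemma 2, the extended pair is strict.

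We will use curves $\tau=c(\ln R)/R^2$, where $c$ and its derivative $c_1=dc/d\ln R$ are bounded. They lie in $D$ for large $R$, because $f-\tau\varphi=O(R^{-4})$. Along them,

$$\omega=\left[\frac{2-c}{4}+\frac{(c_1-2c)\psi_\tau}{R^2}\right]\frac{dR}{R}. \tag{16}$$

**Lemma 4.** *Let $(R_1,\tau_*)\in D$ with $\tau_*\in S$. There is a smooth path in $D$ from this point to a right exit, with $\omega(\dot\gamma)>0$ at the exit and wherever $\bar\tau\notin S$.*

*Proof.* Choose $R_3<R_1$ so small that $(R,\tau)\in D$ and $U\ge1/(4R)$ whenever $R\le R_3$ and $\tau$ lies between $0$ and $\tau_*$. Put $R_2=R_3e^{-L}$.

First decrease $R$ from $R_1$ to $R_2$ at $\tau=\tau_*$. This segment stays in $D$, and no sign condition is needed on it.

Next, turn around smoothly and increase $R$ to $R_3$ along

$$\tau=\tau_*\big[1-\chi\big(L^{-1}\ln(R/R_2)\big)\big].$$

Here $\chi$ is a smooth step, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, with positive derivative on $(0,1)$. On this segment $\omega(\dot\gamma)\ge(1/4-C/L)\dot{\bar R}/\bar R$, with $C$ independent of $L$. This is positive for large $L$.

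Continue outwards along $\tau=0$, which lies in $D$ and has $\omega=dR/(2R)$. At a sufficiently large radius, let $c$ pass from $0$ to $-2$ over a unit interval of $\ln R$. Equation (16) gives $\omega(\dot\gamma)>0$ there. After reparametrization, the path has a right exit. ∎

### C. Models with $F_{TT}>0$ at Some $T<0$

In this case $\tau_a=\inf\{\tau>0:\varphi_\tau<0\}$ exists. Fix $\tau_b\in J$ with $\tau_b>\tau_a$.

The ratio $f/(\tau\varphi)$ extends to a positive continuous function on $[0,\tau_b]$. We can therefore choose $0<b\le1$ with

$$f>\frac{b}{2+b}\,\tau\varphi\quad\text{on }(0,\tau_b]. \tag{17}$$

On $[0,\tau_a]$ we have $\tau\psi_\tau\ge0$. By continuity and the definition of $\tau_a$, there is a $\tau_*\in(\tau_a,\tau_b)$ such that

$$\psi_\tau(\tau_*)<0,\qquad 8\tau\psi_\tau>-b\quad\text{on }[0,\tau_*]. \tag{18}$$

In particular, $\tau_*\in S$.

Start from a left entry at a very large radius. Move inwards while $c$ passes from $6$ to $2+b$ over a unit interval of $\ln R$. By (16), $\omega(\dot\gamma)>0$ on this segment.

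Continue inwards along $\tau=(2+b)/R^2$ until $\tau=\tau_*$. This curve lies in $D$ by (17). Along it,

$$\omega=-\left(\frac b4+2\tau\psi_\tau\right)\frac{dR}{R},$$

which is positive in the inward direction by (18).

Append the path of Lemma 4 and round the corner inside the open set $D\cap\{\tau\in S\}$. The result is an admissible path with a left entry and a right exit. Lemma 3 and the attachment of the ends give a strict, asymptotically flat wormhole.

### D. Models with $F_T>1$ at Some $T>0$

By Sard's theorem, $\varphi$ attains a regular value $\varphi_*\in(1,3/2)$ on $\tau<0$. Let $\tau_*$ be the largest negative solution of $\varphi=\varphi_*$. Then $\varphi<\varphi_*$ on $(\tau_*,0]$ and $\varphi_\tau(\tau_*)<0$, so $\tau_*\in S$. Moreover,

$$f(\tau_*)-\tau_*\varphi_*=\int_{\tau_*}^0(\varphi_*-\varphi)\,d\tau>0.$$

Thus the whole line $\tau=\tau_*$ lies in $D$. We construct two strict halves and join them through a smooth layer.

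*Left half.* Fix a large $R_1>R_0$. At $R=R_1$, the left end has $y=(2-z)[1+O(R_1^{-2})]$. As $M$ ranges over $[R_1,\infty)$, $z$ ranges over $[1/2,1)$. Hence, for every small $\beta>0$, some strict left end has

$$R_-(0)=R_1,\qquad y_-(0)=\varphi_*-\beta,\qquad 0<\tau_-(0)<8/R_1^2.$$

If (N) holds, we also take $R_1$ so large that $(\tau\varphi^2)_\tau=\varphi(\varphi+2\tau\varphi_\tau)$ is positive on $[\tau_*,8/R_1^2]$.

*Right half.* Start at $(R_1,\tau_*)$ and increase $R$ slightly at fixed $\tau$. Here $\omega(\dot\gamma)>0$, because $U>0$. Then turn around smoothly and follow Lemma 4. By Lemma 3, we obtain a strict pair on $l\ge0$, with an asymptotically flat right end and

$$R_+(0)=R_1,\qquad \tau_+(0)=\tau_*,\qquad y_+(0)=\varphi_*+O(\varepsilon^2).$$

Write $[y]=y_+-y_-$ and $[\tau]=\tau_+-\tau_-$. Once $\beta$ is fixed and $\varepsilon$ is small, we have $0<[y]<2\beta$ and $[\tau]<\tau_*<0$ at $l=0$.

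*The layer.* For small $d>0$, set

$$y=y_-+\chi(l/d)[y],\qquad \tau=\tau_-+\chi(l/d)[\tau],\qquad R=R_1+\int_0^l\left(1-\frac{y}{\varphi(\tau)}\right)dl,$$

where $(y,\tau)$ takes the left values for $l\le0$ and the right values for $l\ge d$. By (7),

$$Q=\frac{y}{2R}-\frac{R\tau\varphi^2}{4y}.$$

Use (5), (6) and $\kappa\rho=2\mu-\kappa p_r$. They show that $\mu,\nu,\rho$ are affine in $(y',\tau')$, with coefficients smooth in $(R,y,\tau)$. The terms containing the derivative of the step are $\frac{d}{dl}\chi(l/d)$ times

$$\frac{[y]}R\ \ \text{in }\mu,\qquad \frac{2[y]}R\ \ \text{in }\kappa\rho,\qquad [y]\left(\frac3{2R}+\frac{R\tau\varphi^2}{4y^2}\right)-[\tau]\frac{R(\tau\varphi^2)_\tau}{4y}\ \ \text{in }\nu.$$

The first two coefficients are positive for small $d$. Under (N), the third is also positive if $\beta$ was chosen small enough. Indeed, its last term has a positive lower bound independent of $\beta$, while its first term is $O(\beta)$.

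The remaining terms are bounded uniformly in $d$. There is a $\zeta>0$ such that, for small $d$, they are positive wherever $\chi\le\zeta$ or $\chi\ge1-\zeta$. This holds because they are then close to their values on one of the strict halves at $l=0$. Where $\zeta\le\chi\le1-\zeta$, the derivative of the step is at least a positive constant times $1/d$, and the displayed terms dominate.

Thus, for small $d$, we have $\mu,\rho>0$ throughout the layer, and also $\nu>0$ under (N).

For $l\ge d$, the pair equals the right half, except that $R$ is shifted by a constant of size $O(d)$. Remove this shift with a fixed cutoff on $1\le l\le2$. This preserves strictness for small $d$.

*Completeness.* In both constructions, $N$ lies between positive constants and $R$ has a positive minimum. The conserved energy, angular momentum and norm of a geodesic then bound its velocity in $\mathbb R^2\times S^2$. Every geodesic is therefore complete. This proves (c)$\Rightarrow$(b) and the last assertion of Theorem 1. ∎

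## V. Chaplygin and Polytropic Sources and Model Classification

### A. Consequences of Non-Negative Density

Put $Z=w+2u$, so that $\tau=2wZ$. By (1), $\tfrac12(\tau\varphi-f)=\tau^2g(\tau)$ with $g$ smooth. The radial equation becomes

$$\kappa p_r=\tau^2g(\tau)+\frac{\varphi\,(w+xZ)}{R}. \tag{19}$$

**Lemma 5.** *In a wormhole with $\rho\ge0$, one has $w<0$ everywhere, and $p_r<0$ at every zero of $Z$. At points of the right end where $R$ is large and $|u|$ is small,*

$$\kappa p_r\le\frac{\varphi}{R}\left(\frac w2+xZ\right). \tag{20}$$

*Proof.* Insert (19) in (5) and use $\tau=-2yZ/(\varphi R)$. This gives

$$y'=\frac{\kappa\rho R}{2}-\left(\frac{1+x}{2R}+\frac{\tau Zg}{\varphi}\right)y.$$

On the left end $x\le0$, so $y>0$. The equation preserves this inequality as $l$ increases. Hence $w<0$ everywhere.

At a zero of $Z$, Eq. (19) gives $\kappa p_r=w/R<0$.

On the right end $0\le x<1$, so $|w|\le1/R$. Thus $|\tau^2g|\le4Z^2|g|\,|w|/R$, which gives (20) when $Z$ is small and $R$ is large. ∎

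We will also use a consequence of completeness. Since $N$ is not integrable at either end,

$$\limsup_{l\to+\infty}u\ge0,\qquad \liminf_{l\to-\infty}u\le0. \tag{21}$$

### B. Polytropic Fluid Sector

*Proof of Theorem 2(i).* If $\rho,p_r\ge0$, then $Z$ has no zero by Lemma 5.

Suppose that $Z<0$. On the right end, $u<-w/2\to0$. By (21), $u\to0$ along a sequence $l_n\to+\infty$. Equation (20) gives $p_r(l_n)<0$ for large $n$, a contradiction.

Suppose that $Z>0$, that is, $u>(1-x)/(2R)>0$. On the left end $x\le0$, so (5) gives $y'\ge-xy/(2R)$. Thus $y\sqrt R$ is nondecreasing there, and

$$\varphi\le y\le CR^{-1/2}\to0\qquad(l\to-\infty).$$

By (21), $u\to0$ along a sequence $l_n\to-\infty$. Since $|w|<2u$, we get $\tau\to0$ and $\varphi\to1$ along this sequence, a contradiction. ∎

### C. Isotropic Fluids Obeying the WEC

*Proof of Theorem 2(ii).* Write $p=p_r=p_t$. Asymptotic flatness and (3) give $p\to0$ and $\rho+p=O(R^{-3})$ at the right end. Equation (20) holds there for all large $l$, and it implies $\kappa p\le2\varphi xu/R$.

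Since $\varphi x\to1$, at any such point with $p<0$ we have $u\ge\kappa pR$. Equation (4) then gives

$$p'=-u(\rho+p)\le C|p|R^{-2}.$$

Because $\int^\infty R^{-2}dl<\infty$, a negative value of $p$ would stay bounded away from zero. Hence $p\ge0$ for large $l$, and (20) gives $Z>0$ there.

On the left end, $Z=-2/R+O(R^{-2})<0$. So $Z$ has a largest zero $l_0$. For $l>l_0$ we have $u=(Z-w)/2>0$, and therefore $p'\le0$. It follows that $p(l_0)\ge0$, contrary to Lemma 5. ∎

In General Relativity, isotropic wormholes with two flat ends are excluded even without an energy condition [14]. Part (ii) is a counterpart for all $F$ satisfying (1), at the cost of assuming the WEC.

### D. Chaplygin Fluid Sector

*Proof of Theorem 2(iii).* Let $\rho_0=[A/(1+B)]^{1/(1+\alpha)}$, so that $p(\rho_0)=-\rho_0$. Since $p(\rho)$ is nondecreasing,

$$p>-\rho_0\Rightarrow\rho>\rho_0,\qquad p<-\rho_0\Rightarrow\rho<\rho_0. \tag{22}$$

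We work on the right end, where $0\le x<1$ by Lemma 5. Isotropy means $\nu=2\mu$, so (6) reads

$$Q'=\mu-uQ-\varphi\,\frac{1-x^2}{R^2}. \tag{23}$$

Put $k=\sqrt{\kappa\rho_0/8}$. At points in the band $|u|\le k$, we have $\tau=O(R^{-1})$, $\varphi=1+O(R^{-1})$ and, by (19), $p=O(R^{-1})$. Equation (22) then gives $\mu\ge4k^2-O(R^{-1})$. So, for large $l$,

$$Q'\ge k^2\quad\text{and}\quad|Q-u|<k/8\qquad\text{whenever }|u|\le k.$$

By (21), there are arbitrarily large $l$ with $u>-k/2$. If such a point lies in the band, then $Q$ increases until $u$ reaches $k$, which happens at finite $l$. Any later stay in the band begins at $u=k$, so it has $Q>7k/8$ and $u>3k/4$. Hence $u\ge k/2$ for all large $l$.

Let $P=\max(p,-\rho_0)$ and $\mu_+=\max(\mu,0)$. Equations (4) and (22) give $\kappa P'=-2u\mu_+$ almost everywhere. Since $P$ is bounded below, $\mu_+$ is integrable.

Now $Q>0$, and (23) gives $Q'\le\mu_+-kQ/2$. Therefore $Q\to0$. It follows that

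$$\varphi=Q/u\to0,\qquad \tau\varphi^2=2\varphi w(\varphi w+2Q)\to0.$$

For large $l$ we have $\tau<0$, because $w<0<Z$. By (N), $\tau\varphi^2$ is strictly increasing on $\tau\le0$. Hence $\tau\to0$ and $\varphi\to1$, a contradiction. ∎

### E. Classification of Representative Models

Table I applies Theorem 1 to common models. In each case, $I$ is the largest interval around $0$ on which $F$ is smooth and $F_T>0$. The entries follow by inspecting $F_T$ and $F_{TT}$.

**Table I.** Existence of wormholes obeying the radial NEC.

| Model | $F(T)$ | A wormhole exists if and only if |
|---|---|---|
| Linear (General Relativity) | $T$ | never |
| Power law, integer $n\ge2$, $\lambda\neq0$ | $T+\lambda T^n$ | $\lambda>0$ or $n$ is odd |
| Born–Infeld | $\lambda\big(\sqrt{1+2T/\lambda}-1\big)$ | $\lambda<0$ |
| Exponential | $(e^{\lambda T}-1)/\lambda$ | $\lambda>0$ |
| Cubic | $T+\lambda_2T^2+\lambda_3T^3$ | $\lambda_2>0$, or $\lambda_3<0$, or $3\lambda_3>\lambda_2^2$ |

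In the power-law, Born–Infeld and exponential families, the wormhole can always be chosen to obey the full WEC. The cubic family shows that the leading weak-field correction does not decide the question by itself.

### F. Scope and Limitations

The theorems concern the real CSC pair of [11]. The general real static spherical connection also contains a rotation angle and a boost parameter. The antisymmetric equations reduce it to our pair wherever $\varphi'\ne0$ [12]. We do not treat complex frames, or frames that twist inside a layer of exactly constant $F_T$.

With a continuous connection, the two ends have different torsion. Equation (14) gives $T=O(R^{-4})$ at one end and $T\sim-8/R^2$ at the other.

The solutions of Section IV have long interiors and may have many throats. Their anisotropic source is read off from the field equations, as in the Morris–Thorne method [1]. We make no claim about a microscopic matter model, the dominant energy condition or stability.

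Two cases remain open. If only the second alternative in (c) holds and (N) fails, we obtain $\rho>0$ and the radial NEC but do not decide the tangential NEC. Also, Theorem 2(iii) does not cover anisotropic Chaplygin sources, although Theorem 1 still constrains them.

## VI. Discussion and Conclusion

Theorem 1 replaces the local wormhole conditions of the reconstruction approach by a necessary and sufficient condition on $F$. It confirms the suggestion of [11] that torsion can supply all of the NEC violation. This happens in every theory satisfying (1) with $F_{TT}>0$, with two flat ends of positive mass and matter obeying the WEC everywhere. It never happens when $F_{TT}\le0$, even though such theories can have non-exotic throats locally.

Theorem 2 decides the proposed fluid branches. Under the same viability conditions, neither a polytrope nor an isotropic Chaplygin fluid can fill a wormhole. An asymptotically flat wormhole obeying the WEC needs both anisotropy and radial tension. Whether such a source can arise from a stable matter model is the natural next question.
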